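\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title[Comparison and finiteness for Baer rings]{The Schr\"oder--Bernstein Theorem and Finiteness for Baer Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the Schr\"oder--Bernstein theorem holds for the idempotents of every Baer ring, and we show that the sum of two orthogonal finite idempotents in a Baer ring need not be finite. The second result comes from an embedding theorem: every algebra over a field embeds in an algebra all of whose matrix rings are Baer, in such a way that domains embed in domains and $m$-firs embed in $m$-firs. Together the two theorems determine how invariant basis number can fail when all matrix rings are Baer. The module type $(m,n)$ occurs if and only if $n=m+1$.
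\end{abstract}

\maketitle

\section{Introduction}

In 1936 Murray and von Neumann based their classification of factors on the comparison of projections \cite{MvN}. Two facts lie at the bottom of their dimension theory. The first is a Schr\"oder--Bernstein theorem, which says that two projections are equivalent if each is equivalent to a subprojection of the other. The second says that the sum of two orthogonal finite projections is finite. Kaplansky extended both facts to $AW^*$-algebras in 1951 \cite{Kap1}.

Kaplansky then isolated the algebraic content of the theory in the notion of a \emph{Baer ring}, a ring in which the right annihilator of every subset is generated by an idempotent \cite{Kap2}. He showed that this axiom alone, with no involution, suffices for the decomposition into finite and purely infinite parts and into types I, II, and III. Comparison theory, on the other hand, was developed in the presence of an involution. The Schr\"oder--Bernstein theorem for projections in a Baer $*$-ring is due to Lebow (see \cite{Kap2, Ber}), and the theorem on sums of finite projections is proven in \cite{Kap2, Ber} for Baer $*$-rings that satisfy further axioms.

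Without an involution, the known results rely on some form of injectivity or on chain conditions. Both facts hold in regular right self-injective rings \cite{Goo}. Bumby proved a Schr\"oder--Bernstein theorem for injective modules \cite{Bum}, and Dehghani, Ebrahim, and Rizvi proved one for the direct summands of quasi-continuous modules and of modules in several other classes \cite{DER}. Dehghani and Rizvi asked whether the theorem holds in every Baer ring, and obtained partial answers \cite{DR}. As far as we know, both this question and the question of whether finite idempotents in a Baer ring have finite sums have remained open.

For general rings both statements have long been known to be false. Shepherdson constructed a domain $D$ such that $M_2(D)$ is not finite \cite{She}. Leavitt constructed algebras of every module type $(m,n)$, that is, algebras for which $D^m\cong D^n$ is the first failure of invariant basis number \cite{Lea}, and Cohn showed that they are $(m-1)$-firs \cite{Coh1}. Since every domain is a Baer ring, these examples come close to settling the second question. What they lack is the Baer property for $M_2(D)$, and this is a serious completeness requirement. A ring that is not finite contains an infinite orthogonal set of nonzero idempotents, and distinct subsets of this set have distinct annihilators. Hence a Baer ring that is not finite must be uncountable.

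In this paper we answer both questions. The Schr\"oder--Bernstein theorem is true in every Baer ring, and the theorem on finite sums is false. It fails even for two abelian idempotents in a prime Baer ring.

We give definitions in \S\ref{def-sec} and collect some preliminary facts in \S\ref{basic-sec}. In \S\ref{SB-sec} we prove the Schr\"oder--Bernstein Theorem, Theorem~\ref{SB}. The argument is short, and it applies equally to Baer modules.

Most of our work goes into the counterexample. In \S\ref{generic-sec} we adjoin to an algebra $D$ a generic idempotent generator for every annihilator in every matrix ring over $D$. We do this inside a graded free product, where questions about the new algebra can be reduced to questions in degree zero by passing to leading terms. Adjoining idempotent matrices freely is an idea of Bergman \cite{Berg1}, our normal form is in the spirit of the one he gives for a universal inner inverse \cite{Berg2}, and the proof that $m$-firs are preserved is a version of Cohn's weak algorithm \cite{Coh2}. The new feature is that each of our idempotents is tied to the old algebra by infinitely many relations, and it has to go on generating its annihilator in all later extensions.

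In \S\ref{embed-sec} we iterate this construction and prove the Embedding Theorem, Theorem~\ref{embedding}. Each step creates new annihilators, so it is not clear in advance that the process ever stops. We force it to stop by keeping, at every stage, a faithful representation of one fixed dimension.

Finally, in \S\ref{Leavitt-sec} we apply the two theorems to the algebras of Leavitt and Shepherdson. We show that a ring whose matrix rings are all Baer either has invariant basis number or has module type $(m,m+1)$, and that every $m$ occurs. For $m=2$ we obtain a domain $D$ such that $M_2(D)$ is Baer and $M_2(D)\cong M_n(D)$ for all $n\geq2$.

\medskip

\noindent\textbf{Notation and Conventions:} Rings are nonzero and have an identity, which is shared by subrings and preserved by homomorphisms. We fix a field $K$. Algebras, vector spaces, and tensor products are taken over $K$. If $X$ is a subset of a ring, $X^{p\times q}$ is the set of $p\times q$ matrices with entries in $X$. We identify the free right module $D^n$ with the set $D^{n\times1}$ of columns. The successor of a cardinal $\kappa$ is written $\kappa^+$.

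\section{The definition of a matrix Baer ring}\label{def-sec}

\begin{definition}
A ring $R$ is a \emph{Baer ring} if for every $S\subseteq R$ there is an idempotent $e\in R$ with $\{x\in R: Sx=0\}=eR$. We call a ring $D$ a \emph{matrix Baer ring} if $M_n(D)$ is a Baer ring for every $n\geq1$. A module $M$ is a \emph{Baer module} \cite{RR} if the common kernel of any set of endomorphisms of $M$ is a direct summand of $M$.
\end{definition}

Thus $R$ is a Baer ring if and only if $R_R$ is a Baer module.

\begin{definition}
A ring is \emph{finite} if $xy=1$ implies $yx=1$. An idempotent $e\in R$ is \emph{finite} if $eRe$ is finite, and it is \emph{abelian} if every idempotent of $eRe$ is central in $eRe$. Idempotents $e$ and $f$ are \emph{equivalent}, written $e\sim f$, if $eR\cong fR$. We write $e\precsim f$ if $eR$ is isomorphic to a direct summand of $fR$.
\end{definition}

If $eRe$ is a domain, then $e$ is both finite and abelian.

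\begin{definition}
Suppose that $D$ does not have invariant basis number. Let $m\geq1$ be least such that $D^m\cong D^n$ for some $n>m$, and let $n>m$ be least with this property. Then $(m,n)$ is the \emph{module type} of $D$.
\end{definition}

\begin{definition}[\cite{Coh2}]\label{fir-def}
Let $m\geq1$. A ring $D$ is an \emph{$m$-fir} if whenever $r\leq m$, $x\in D^{1\times r}$, $y\in D^{r\times1}$, and $xy=0$, there is $U\in\GL_r(D)$ such that for each $i$ either $(xU)_i=0$ or $(U^{-1}y)_i=0$.
\end{definition}

In particular, a $1$-fir is the same thing as a domain.

\section{Basic results for annihilators and firs}\label{basic-sec}

Here we record the elementary facts that our construction will use.

\subsection{Annihilator pairs}

For a set of rows $X\subseteq D^{1\times n}$ and a set of columns $Y\subseteq D^{n\times1}$, put
$$X^\perp:=\{y\in D^{n\times1}:Xy=0\},\qquad Y^\perp:=\{x\in D^{1\times n}:xY=0\}.$$
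We say that sets of these two forms are \emph{closed over $D$}. An intersection of closed sets is closed, and $\perp$ is an inclusion-reversing bijection between the closed sets of rows and the closed sets of columns.

\begin{definition}
An \emph{annihilator pair} over $D$ is a pair $\pi=(J_\pi,I_\pi)$, where $J_\pi\subseteq D^{1\times n_\pi}$ and $I_\pi\subseteq D^{n_\pi\times1}$ for some $n_\pi\geq1$, such that $J_\pi=I_\pi^\perp$ and $I_\pi=J_\pi^\perp$.
\end{definition}

\begin{lemma}\label{Baer-criterion}
A ring $D$ is a matrix Baer ring if and only if for every annihilator pair $\pi$ there is an idempotent $e\in M_{n_\pi}(D)$ with $I_\pi=eD^{n_\pi\times1}$.
\end{lemma}

\begin{proof}
Let $S\subseteq M_n(D)$, and let $X$ be the set of rows of the elements of $S$. The right annihilator of $S$ consists of the matrices whose columns lie in $X^\perp$. It equals $eM_n(D)$ exactly when $X^\perp=eD^{n\times1}$. Every closed set of columns arises in this way from some $S$.
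\end{proof}

Suppose now that $D$ is a subalgebra of $A:=\End_K(V)$ for a vector space $V$. We view $A^{p\times q}$ as the space of linear maps $V^q\to V^p$. For an annihilator pair $\pi$, let $I_\pi V\subseteq V^{n_\pi}$ be the span of $\{yv:y\in I_\pi,\ v\in V\}$.

\begin{lemma}\label{projection-lem}
For each annihilator pair $\pi$ over $D$, let $f_\pi\in M_{n_\pi}(A)$ be an idempotent with image $I_\pi V$. Then for any matrix $a$ over $D$ of the appropriate size,
\begin{enumerate}
\item $af_\pi=0$ if and only if $aI_\pi=0$;
\item $(1-f_\pi)a=0$ if and only if $J_\pi a=0$;
\item $(1-f_\pi)af_\rho=0$ if and only if $J_\pi aI_\rho=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both conditions in (1) say that $a$ vanishes on $I_\pi V$. This proves (1), and it does so for every matrix $a$ over $A$. In particular $J_\pi f_\pi=0$, so $a=f_\pi a$ implies $J_\pi a=0$. Conversely, if $J_\pi a=0$, then the columns of $a$ lie in $I_\pi$, and $f_\pi a=a$. This proves (2). For (3), apply (1) to the matrix $(1-f_\pi)a$, and then apply (2) to $ay$ for each $y\in I_\rho$.
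\end{proof}

\begin{corollary}\label{chain-cor}
Suppose that the algebra $D$ has a faithful module $V$ of infinite dimension $\kappa$. Then every descending chain of closed sets of rows, or of columns, that is indexed by $\kappa^+$ is eventually constant.
\end{corollary}

\begin{proof}
Otherwise, since $\kappa^+$ is regular, there is a strictly descending chain of length $\kappa^+$. Applying $\perp$ in the case of rows, we obtain a strictly monotone chain $(I_\alpha)_{\alpha<\kappa^+}$ of closed subsets of $D^{n\times1}$. By Lemma~\ref{projection-lem}(2) we have $I_\alpha=\{y\in D^{n\times1}:yV\subseteq I_\alpha V\}$, so the subspaces $I_\alpha V$ also form a strictly monotone chain. For each $\alpha$ choose a vector that lies in exactly one of $I_\alpha V$ and $I_{\alpha+1}V$. These $\kappa^+$ vectors are linearly independent, which is impossible in $V^n$.
\end{proof}

\subsection{Firs}

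The next two results are standard (cf.~\cite[\S2.3]{Coh2}). We prove them in the form that we need.

\begin{lemma}\label{fir-lem}
For a ring $D$ and $m\geq1$, the following are equivalent.
\begin{enumerate}
\item $D$ is an $m$-fir.
\item If $r\leq m$ and $X\subseteq D^{1\times r}$ satisfies $X^\perp\neq0$, then $X^\perp$ contains the first column of some $U\in\GL_r(D)$.
\item If $r\leq m$ and $x\in D^{1\times r}$ annihilates a nonzero column, then $xU$ has a zero entry for some $U\in\GL_r(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (1), and let $0\neq y\in X^\perp$. Choose $U\in\GL_r(D)$ so that $U^{-1}y$ has as few nonzero entries as possible. We may assume that these entries come first, and we write $y'$ for the column they form. If a nonzero row annihilated $y'$, then Definition~\ref{fir-def} would let us make an entry of $y'$ zero by an invertible matrix. So no nonzero row annihilates $y'$. It follows that $(xU)_1=0$ for all $x\in X$, which gives (2). Clearly (2) implies (3).

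Assume (3), and let $xy=0$. Choose $U$ so that $xU$ has as few nonzero entries as possible. By (3), the row formed by these entries annihilates no nonzero column. Hence the corresponding entries of $U^{-1}y$ are zero, and (1) holds.
\end{proof}

\begin{corollary}\label{fir-finite}
If $D$ is an $m$-fir and $1\leq r\leq m$, then every surjective endomorphism of $D^r$ is injective. Hence $M_r(D)$ is finite, and $D^r\not\cong D^s$ for $s>r$.
\end{corollary}

\begin{proof}
Take the least $r$ for which some $a\in M_r(D)$ is surjective and not injective, and suppose $r\leq m$. By Lemma~\ref{fir-lem}(2), $aU$ has a zero column for some invertible $U$. Thus there is a surjection $D^{r-1}\to D^r$. This is absurd if $r=1$. If $r>1$, we compose with a coordinate projection $D^r\to D^{r-1}$ and contradict the choice of $r$.
\end{proof}

\subsection{Free products}

For an algebra $A$ and a set $T$, let $A\langle T\rangle$ be the free product over $K$ of $A$ and the free algebra on $T$. It is graded, with $A$ in degree $0$ and $T$ in degree $1$. Its component of degree $d$ is a direct sum of copies of $A^{\otimes(d+1)}$ indexed by $T^d$, where the copy indexed by $(t_1,\ldots,t_d)$ is embedded by
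$$a_0\otimes\cdots\otimes a_d\mapsto a_0t_1a_1\cdots t_da_d.$$

\begin{lemma}\label{rep-lem}
Let $V$ be a vector space of infinite dimension $\kappa$, let $A=\End_K(V)$, and let $|T|\leq|A|$. Then $A\langle T\rangle$ has a faithful module $V'$ of dimension $\kappa$ that contains $V$ as a submodule, with $A$ acting on $V$ in the given way and $T$ acting on $V$ as zero.
\end{lemma}

\begin{proof}
We have $|A|=|K|^\kappa$, and $A$ has a subspace isomorphic to $K^\kappa$. By the Erd\H{o}s--Kaplansky theorem, $K^\kappa$ has dimension $|K|^\kappa$. We may therefore choose a linearly independent family $(s_t)_{t\in T}$ in $A$.

For $0\leq j\leq d$, let $W_{d,j}$ be a copy of $V^{\otimes(2d+1)}$, with tensor factors numbered $0,\ldots,2d$. Put $V':=\bigoplus_{d,j}W_{d,j}$, a space of dimension $\kappa$. Let $a\in A$ act on $W_{d,j}$ through the factor $2j$. Let $t\in T$ annihilate $W_{d,0}$, and for $j\geq1$ let it map $W_{d,j}$ to $W_{d,j-1}$ by applying $s_t$ in the factor $2j-1$. This makes $V'$ an $A\langle T\rangle$-module, and $W_{0,0}=V$ is the required submodule.

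The block $W_{d,d}\to W_{d,0}$ of an element of $A\langle T\rangle$ depends only on its component of degree $d$. For $a_0t_1a_1\cdots t_da_d$ this block is
$$a_0\otimes s_{t_1}\otimes a_1\otimes\cdots\otimes s_{t_d}\otimes a_d.$$
Since the $s_t$ are linearly independent and $A^{\otimes(2d+1)}$ acts faithfully on $V^{\otimes(2d+1)}$, the block determines that component. Hence $V'$ is faithful.
\end{proof}

\section{The Schr\"oder--Bernstein Theorem}\label{SB-sec}

As in the classical proof for sets, we look for a direct summand on which the given isomorphisms act as a shift. In a Baer ring we can neither take orthogonal complements nor add infinitely many isomorphisms. We avoid both by producing the summand as a quotient.

\begin{lemma}\label{SB-lem}
Let $M$ be a module in which the intersection of every descending sequence of direct summands is a direct summand. If $P$ and $Q$ are direct summands of $M$, and each is isomorphic to a direct summand of the other, then $P\cong Q$.
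\end{lemma}

\begin{proof}
Write $Q\cong Y\oplus P$ and $P\cong Z\oplus Q$, and fix an isomorphism $\theta:P\to Y\oplus Z\oplus P$. Define
$$C_0:=P,\qquad C_{k+1}:=\theta^{-1}(0\oplus Z\oplus C_k).$$
By induction, $(C_k)$ is a descending sequence of direct summands of $P$, and hence of $M$. Therefore $C:=\bigcap_kC_k$ is a direct summand of $M$, and hence of $P$. Since $\theta(C)=0\oplus Z\oplus C$, the map $\theta$ induces an isomorphism $P/C\cong Y\oplus P/C$. Thus
$$P\cong C\oplus P/C\cong C\oplus Y\oplus P/C\cong Y\oplus P\cong Q.\qedhere$$
\end{proof}

\begin{theorem}[Schr\"oder--Bernstein Theorem]\label{SB}
If $P$ and $Q$ are direct summands of a Baer module, and each is isomorphic to a direct summand of the other, then $P\cong Q$. In particular, if $e$ and $f$ are idempotents in a Baer ring with $e\precsim f$ and $f\precsim e$, then $e\sim f$.
\end{theorem}

\begin{proof}
Every direct summand is the kernel of an endomorphism. So in a Baer module any intersection of direct summands is a direct summand, and Lemma~\ref{SB-lem} applies.
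\end{proof}

\begin{remark}
The proof uses the Baer condition only for countable sets of idempotents.
\end{remark}

\section{Generic idempotents}\label{generic-sec}

We now carry out one step of our construction. Throughout this section $V$ is a vector space of infinite dimension, $D$ is a subalgebra of $A:=\End_K(V)$, and $N$ is a $D$-submodule of $V$. (The submodule $N$ is needed only for Example~\ref{halving-ex}.)

Let $\Pi$ be the set of all annihilator pairs over $D$. For each $\pi\in\Pi$ choose an idempotent $f_\pi\in M_{n_\pi}(A)$ that has image $I_\pi V$ and leaves $N^{n_\pi}$ invariant. This is possible because some basis of $V^{n_\pi}$ contains bases of both subspaces. Let $t_\pi$ be an $n_\pi\times n_\pi$ matrix of new variables, let $T$ be the set of all these variables, and put
$$B:=A\langle T\rangle=\bigoplus_{d\geq0}B_d.$$
By Lemma~\ref{projection-lem} the idempotent $f_\pi$ determines $\pi$, so $|T|\leq|A|$.

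The \emph{degree} of a nonzero matrix over $B$ is the largest degree of a nonzero homogeneous component, and this component is its \emph{leading term}. The zero matrix has degree $-\infty$. From the description of $B_d$ in \S\ref{basic-sec} we see that for $i,j\geq0$ the map
\begin{equation}\label{tensor-eq}
\bigoplus_{\pi\in\Pi}B_i^{p\times n_\pi}\otimes B_j^{n_\pi\times q}\longrightarrow B_{i+j+1}^{p\times q},\qquad h\otimes k\mapsto h\,t_\pi k,
\end{equation}
is a linear isomorphism.

\begin{definition}
For $\pi\in\Pi$ define the following matrices over $B$:
$$\delta_\pi:=f_\pi t_\pi(1-f_\pi),\qquad e_\pi:=f_\pi+\delta_\pi.$$
Let $D'$ be the subalgebra of $B$ generated by $D$ and the entries of all the $e_\pi$. Let $G=\bigoplus_dG_d$ be the graded subalgebra of $B$ generated by $D$ and the entries of all the $\delta_\pi$.
\end{definition}

We have $f_\pi e_\pi=e_\pi$ and $e_\pi f_\pi=f_\pi$. Hence $e_\pi$ is idempotent, and $1-e_\pi=(1-e_\pi)(1-f_\pi)$. Lemma~\ref{projection-lem} now shows that for a matrix $a$ over $D$,
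\begin{equation}\label{relations-eq}
\begin{aligned}
aI_\pi=0\quad&\Longrightarrow\quad ae_\pi=0,\\
J_\pi a=0\quad&\Longrightarrow\quad(1-e_\pi)a=0,\\
J_\pi aI_\rho=0\quad&\Longrightarrow\quad(1-e_\pi)ae_\rho=0.
\end{aligned}
\end{equation}

A \emph{word of length $d$} is an element $a_0e_{\pi_1}a_1\cdots e_{\pi_d}a_d$ of $B$, where the $a_j$ are matrices over $D$ whose sizes make the product a $1\times1$ matrix. Its component of degree $d$ is $a_0\delta_{\pi_1}a_1\cdots\delta_{\pi_d}a_d$, which we call its \emph{symbol}. The words span $D'$, and the symbols of the words of length $d$ span $G_d$. In particular $G_0=D$. Since every matrix over $D$ is a sum of products of a column and a row, we also have
\begin{equation}\label{G-eq}
G_{i+j}=G_iG_j\qquad\text{and}\qquad G_1=\sum_{\pi\in\Pi}D^{1\times n_\pi}\,\delta_\pi\,D^{n_\pi\times1},
\end{equation}
where a product of subspaces means the span of the products.

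\begin{lemma}\label{leading-lem}
The components of degree $d$ of the elements of $D'$ of degree at most $d$ are precisely the elements of $G_d$. In particular, $D'\cap B_0=D$.
\end{lemma}

\begin{proof}
It suffices to show that an element of $D'$ of degree at most $d$ is a linear combination of words of length at most $d$. This follows by descending induction from the following claim: if $\ell\geq1$ and $w$ is a linear combination of words of length $\ell$ whose component of degree $\ell$ is zero, then $w$ is a linear combination of shorter words.

By \eqref{tensor-eq}, symbols that belong to different sequences $(\pi_1,\ldots,\pi_\ell)$ lie in independent subspaces. So we may assume that only one sequence occurs in $w$. Then $w$ is the image of a tensor $\xi$ under the linear map
$$a_0\otimes\cdots\otimes a_\ell\mapsto a_0e_{\pi_1}a_1\cdots e_{\pi_\ell}a_\ell.$$
By \eqref{tensor-eq} again, $\xi$ lies in the kernel of $\phi_0\otimes\cdots\otimes\phi_\ell$, where
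$$\phi_0(a)=af_{\pi_1},\qquad\phi_j(a)=(1-f_{\pi_j})af_{\pi_{j+1}}\quad(0<j<\ell),\qquad\phi_\ell(a)=(1-f_{\pi_\ell})a.$$
Because $K$ is a field, this kernel is spanned by the tensors $a_0\otimes\cdots\otimes a_\ell$ with $\phi_j(a_j)=0$ for some $j$. For such a tensor we use Lemma~\ref{projection-lem} and \eqref{relations-eq}. If $j=0$, then $a_0e_{\pi_1}=0$. If $0<j<\ell$, then $e_{\pi_j}a_je_{\pi_{j+1}}=a_je_{\pi_{j+1}}$. If $j=\ell$, then $e_{\pi_\ell}a_\ell=a_\ell$. In every case the corresponding word is zero or equals a shorter word.
\end{proof}

\begin{lemma}\label{peel-lem}
Let $d\geq1$.
\begin{enumerate}
\item A row $y$ over $D'$ of degree $d$ can be written as a finite sum
$$y=y'+\sum_jw_j(1-e_{\pi_j})a_j,$$
where $y'$ and the $w_j$ are rows over $D'$, $\deg y'<d$, and the $a_j$ are matrices over $D$ with the following property. If $x$ is a column over $D$ and $yx=0$, then $J_{\pi_j}a_jx=0$ for all $j$.
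\item A column $z$ over $D'$ of degree $d$ can be written as a finite sum
$$z=z'+\sum_ja_je_{\pi_j}w_j,$$
where $z'$ and the $w_j$ are columns over $D'$, $\deg z'<d$, and the $a_j$ are matrices over $D$ with the following property. If $x$ is a row over $D$ and $xz=0$, then $xa_jI_{\pi_j}=0$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{leading-lem} and \eqref{G-eq}, the leading term of $y$ has the form
$$\sum_jh_jt_{\pi_j}(1-f_{\pi_j})a_j,\qquad h_j\in G_{d-1}^{1\times n_{\pi_j}}f_{\pi_j},$$
with $a_j$ over $D$. After expanding in a basis, we may assume that the $h_j$ attached to any one $\pi$ are linearly independent. By Lemma~\ref{leading-lem} there are rows $w_j$ over $D'$, of degree at most $d-1$, such that the component of degree $d-1$ of $w_jf_{\pi_j}$ is $-h_j$. Then $y':=y-\sum_jw_j(1-e_{\pi_j})a_j$ has degree less than $d$. If $x$ is a column over $D$ with $yx=0$, then $\sum_jh_jt_{\pi_j}(1-f_{\pi_j})a_jx=0$. Now \eqref{tensor-eq} gives $(1-f_{\pi_j})a_jx=0$ for all $j$, and so $J_{\pi_j}a_jx=0$.

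For (2), write the leading term of $z$ as $\sum_ja_jf_{\pi_j}t_{\pi_j}k_j$, where $k_j\in(1-f_{\pi_j})G_{d-1}^{n_{\pi_j}\times1}$ and the $k_j$ attached to any one $\pi$ are linearly independent. Choose columns $w_j$ over $D'$, of degree at most $d-1$, such that the component of degree $d-1$ of $(1-f_{\pi_j})w_j$ is $k_j$. Then $z':=z-\sum_ja_je_{\pi_j}w_j$ has degree less than $d$. As before, $xz=0$ forces $xa_jf_{\pi_j}=0$, and so $xa_jI_{\pi_j}=0$.
\end{proof}

\begin{definition}
A ring extension $R\subseteq S$ is \emph{conservative} if for every row $y$ over $S$ the set of columns $x$ over $R$ with $yx=0$ is closed over $R$, and for every column $z$ over $S$ the set of rows $x$ over $R$ with $xz=0$ is closed over $R$.
\end{definition}

\begin{proposition}\label{seal-prop}
The extension $D\subseteq D'$ is conservative. Moreover, if $\pi\in\Pi$, and if $y$ is a row and $z$ is a column over $D'$, both of length $n_\pi$, then
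\begin{equation}\label{seal-eq}
yI_\pi=0\ \Longrightarrow\ ye_\pi=0,\qquad\text{and}\qquad J_\pi z=0\ \Longrightarrow\ (1-e_\pi)z=0.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on the degrees of $y$ and $z$. In degree at most $0$ their entries lie in $D$, and the assertions follow from the definition of a closed set and from \eqref{relations-eq}.

Let $y$ have degree $d\geq1$, and write it as in Lemma~\ref{peel-lem}(1). If $x$ is a column over $D$ with $J_{\pi_j}a_jx=0$ for all $j$, then $yx=y'x$ by \eqref{relations-eq}. Hence, for columns $x$ over $D$,
$$yx=0\quad\Longleftrightarrow\quad y'x=0\ \text{ and }\ J_{\pi_j}a_jx=0\text{ for all }j.$$
By induction, the right side defines an intersection of closed sets. If $yI_\pi=0$, the same equivalence gives $y'I_\pi=0$ and $J_{\pi_j}a_jI_\pi=0$. Then $y'e_\pi=0$ by induction, and $(1-e_{\pi_j})a_je_\pi=0$ by \eqref{relations-eq}. Thus $ye_\pi=0$.

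Likewise, write $z$ as in Lemma~\ref{peel-lem}(2). For rows $x$ over $D$ we get
$$xz=0\quad\Longleftrightarrow\quad xz'=0\ \text{ and }\ xa_jI_{\pi_j}=0\text{ for all }j,$$
and this defines a closed set. If $J_\pi z=0$, then $(1-e_\pi)z'=0$ by induction, and $(1-e_\pi)a_je_{\pi_j}=0$ by \eqref{relations-eq}. Thus $(1-e_\pi)z=0$.
\end{proof}

\begin{proposition}\label{fir-prop}
If $D$ is an $m$-fir, then $D'$ is an $m$-fir.
\end{proposition}

\begin{proof}
We verify condition (3) of Lemma~\ref{fir-lem}. Let $x$ be a row and $y$ a nonzero column over $D'$, both of length $r\leq m$, with $xy=0$. Suppose that $xU$ has no zero entry for any $U\in\GL_r(D')$. After replacing $(x,y)$ by a suitable $(xU,U^{-1}y)$, we may assume that the sum of the degrees $d_i:=\deg x_i$ is as small as possible. We will lower this sum.

Let $c$ be the largest of the numbers $d_i+\deg y_i$, and let $S$ be the set of indices where it is attained. Writing a bar for leading terms, we have $\sum_{i\in S}\bar x_i\bar y_i=0$, and all these leading terms lie in $G$ by Lemma~\ref{leading-lem}. Put $d:=\max_{i\in S}d_i$ and $S_0:=\{i\in S:d_i=d\}$. Let $\xi$ be the row $(\bar x_i)_{i\in S_0}$, and let $\eta$ be the column $(\bar y_i)_{i\in S_0}$. Then $\eta$ is nonzero and homogeneous of degree $c-d$. Moreover, $\xi\eta$ lies in the graded right ideal
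$$\fa:=\sum_{l\in S\setminus S_0}\bar x_lG$$
of $G$, which is generated in degrees less than $d$.

We claim that there is a set $X$ of rows over $D$ such that
\begin{equation}\label{X-eq}
X\eta=0,\qquad\text{and}\qquad\xi u\in\fa_d\ \text{ for every column $u$ over $D$ with $Xu=0$.}
\end{equation}
If $d=0$, then $\fa=0$ and we take $X=\{\xi\}$. Suppose $d\geq1$. For $\pi\in\Pi$ put
$$H_\pi:=G_{d-1}^{1\times n_\pi}f_\pi,\qquad W_\pi:=\fa_{d-1}^{1\times n_\pi}f_\pi\subseteq H_\pi.$$
It follows from \eqref{G-eq} that
$$G_d=\sum_\pi H_\pi t_\pi(1-f_\pi)D^{n_\pi\times1},\qquad\fa_d=\sum_\pi W_\pi t_\pi(1-f_\pi)D^{n_\pi\times1},$$
and that $\fa_c=\fa_dG_{c-d}$. We can therefore write
$$\xi=\xi_0+\sum_jh_jt_{\pi_j}(1-f_{\pi_j})a_j,$$
where $\xi_0$ has entries in $\fa_d$, the $a_j$ are matrices over $D$, and the $h_j$ attached to any one $\pi$ lie in $H_\pi$ and are linearly independent modulo $W_\pi$. Now
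$$\sum_jh_jt_{\pi_j}(1-f_{\pi_j})a_j\eta=\xi\eta-\xi_0\eta\in\fa_c\subseteq\sum_\pi W_\pi t_\pi B_{c-d}^{n_\pi\times1}.$$
By \eqref{tensor-eq}, this forces $(1-f_{\pi_j})a_j\eta=0$ for every $j$. Let $X:=\bigcup_jJ_{\pi_j}a_j$. Since $J_\pi f_\pi=0$, we have $X\eta=0$. If $u$ is a column over $D$ with $Xu=0$, then $(1-f_{\pi_j})a_ju=0$ by Lemma~\ref{projection-lem}(2), and so $\xi u=\xi_0u\in\fa_d$. This proves \eqref{X-eq}.

Next we show that $X$ annihilates a nonzero column over $D$. If $c=d$, then $\eta$ is such a column. Otherwise write $\eta=\sum_jb_jf_{\rho_j}t_{\rho_j}k_j$, where the $b_j$ are matrices over $D$, the $k_j$ are columns over $B_{c-d-1}$, and the $k_j$ attached to any one $\rho\in\Pi$ are linearly independent. Since $\eta\neq0$, some $b_jf_{\rho_j}$ is nonzero, while $Xb_jf_{\rho_j}=0$ by \eqref{tensor-eq}. By Lemma~\ref{projection-lem}(1), the set $b_jI_{\rho_j}$ contains a nonzero column and is annihilated by $X$.

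Since $D$ is an $m$-fir and $|S_0|\leq m$, Lemma~\ref{fir-lem}(2) gives $U_0\in\GL_{|S_0|}(D)$ whose first column $u$ satisfies $Xu=0$. By \eqref{X-eq},
$$\xi u=\sum_{l\in S\setminus S_0}\bar x_lg_l\qquad\text{with }g_l\in G_{d-d_l}.$$
Using Lemma~\ref{leading-lem}, choose $\tilde g_l\in D'$ of degree at most $d-d_l$ whose component of that degree is $g_l$. Multiply the subrow $(x_i)_{i\in S_0}$ by $U_0$, and then subtract $\sum_lx_l\tilde g_l$ from its first entry. These are invertible operations on $x$. They raise none of the degrees, and they make that first entry either zero or of degree less than $d$. This is a contradiction.
\end{proof}

\section{The Embedding Theorem}\label{embed-sec}

The algebra $D'$ has annihilator pairs of its own, so we must repeat the construction transfinitely. Conservativity will ensure that the work done at one stage is not undone later. It will also let us bring in the chain condition of Corollary~\ref{chain-cor}.

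\begin{lemma}\label{trans-lem}
If $R\subseteq S$ and $S\subseteq S'$ are conservative extensions, then so is $R\subseteq S'$. The union of a chain of conservative extensions of $R$ is a conservative extension of $R$.
\end{lemma}

\begin{proof}
Let $y$ be a row over $S'$. There is a set $Y$ of rows over $S$ that annihilates the same columns over $S$ as $y$ does. The columns over $R$ annihilated by $y$ therefore form an intersection, indexed by $Y$, of sets that are closed over $R$. The same argument applies with rows and columns interchanged. The second statement holds because a row or column has only finitely many entries.
\end{proof}

\begin{theorem}[Embedding Theorem]\label{embedding}
Let $D$ be an algebra over a field $K$, and let $N$ be a left $D$-module. Then $D$ is a subalgebra of an algebra $\widehat D$ with the following properties.
\begin{enumerate}
\item $M_n(\widehat D)$ is a Baer ring for every $n\geq1$.
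\item If $D$ is an $m$-fir, then $\widehat D$ is an $m$-fir. In particular, if $D$ is a domain, then $\widehat D$ is a domain.
\item The action of $D$ on the vector space $N$ extends to an action of $\widehat D$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $D_0:=D$ and $V_0:=N\oplus D^{(\N)}$, and let $\kappa$ be the dimension of $V_0$. We construct ascending chains $(D_\alpha)$ and $(V_\alpha)$, indexed by $\alpha<\kappa^+$, such that $V_\alpha$ is a faithful $D_\alpha$-module of dimension $\kappa$ with $N$ as a submodule, and such that each action extends the earlier ones.

Given $D_\alpha\subseteq\End_K(V_\alpha)$, let $D_{\alpha+1}:=D_\alpha'$ be the algebra of \S\ref{generic-sec}, and let $V_{\alpha+1}:=V_\alpha'$ be the module of Lemma~\ref{rep-lem}. The variables act as zero on $V_\alpha$, so the entries of $e_\pi$ act there as the entries of $f_\pi$. Hence $N$ is a $D_{\alpha+1}$-submodule. At a limit ordinal $\alpha<\kappa^+$ we take unions. The dimension is still $\kappa$ because $|\alpha|\leq\kappa$.

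Let $\widehat D:=\bigcup_{\alpha<\kappa^+}D_\alpha$. Then (3) holds by construction. The union of a chain of $m$-firs is an $m$-fir, so (2) follows from Proposition~\ref{fir-prop}. By Proposition~\ref{seal-prop}, Lemma~\ref{trans-lem}, and transfinite induction, every extension $D_\beta\subseteq\widehat D$ is conservative.

To prove (1), let $(J,I)$ be an annihilator pair over $\widehat D$, with rows and columns of length $n$. Put $J_\alpha:=J\cap D_\alpha^{1\times n}$ and $I_\alpha:=I\cap D_\alpha^{n\times1}$. We first find $\gamma$ such that $(J_\gamma,I_\gamma)$ is an annihilator pair over $D_\gamma$. Fix $\beta<\kappa^+$. The sets
$$\{x\in D_\beta^{n\times1}:J_\alpha x=0\}\qquad\text{and}\qquad\{x\in D_\beta^{1\times n}:xI_\alpha=0\}$$
are closed over $D_\beta$, because $D_\beta\subseteq\widehat D$ is conservative. As $\alpha$ runs through $\kappa^+$ they form two descending chains, whose intersections are $I_\beta$ and $J_\beta$ respectively. By Corollary~\ref{chain-cor} both chains are eventually constant. So there is an ordinal $h(\beta)$, with $\beta<h(\beta)<\kappa^+$, at which they equal $I_\beta$ and $J_\beta$. Define $\beta_0:=0$, $\beta_{k+1}:=h(\beta_k)$, and $\gamma:=\sup_k\beta_k$. Then $\gamma<\kappa^+$ and $D_\gamma=\bigcup_kD_{\beta_k}$. If $x$ is a column over $D_\gamma$ with $J_\gamma x=0$, then $x$ has entries in some $D_{\beta_k}$ and is annihilated by $J_{h(\beta_k)}$. Hence $x\in I_{\beta_k}\subseteq I_\gamma$. The same argument works for rows. Thus $\pi:=(J_\gamma,I_\gamma)$ is an annihilator pair over $D_\gamma$.

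Let $e:=e_\pi\in M_n(D_{\gamma+1})$. We claim that \eqref{seal-eq} holds for all rows $y$ and columns $z$ over $\widehat D$. Suppose $yI_\gamma=0$. Since $D_{\gamma+1}\subseteq\widehat D$ is conservative, there is a set $Y$ of rows over $D_{\gamma+1}$ that annihilates the same columns over $D_{\gamma+1}$ as $y$ does. Then $YI_\gamma=0$, so $Ye=0$ by Proposition~\ref{seal-prop}, and therefore $ye=0$. In the same way, $J_\gamma z=0$ implies $(1-e)z=0$.

Since $JI_\gamma=0$, the claim gives $Je=0$, and so $e\widehat D^{n\times1}\subseteq I$. Since $J_\gamma I=0$, it also gives $(1-e)I=0$, and so $I\subseteq e\widehat D^{n\times1}$. Now (1) follows from Lemma~\ref{Baer-criterion}.
\end{proof}

\begin{remark}
Property (1) by itself is easy to arrange, since $\End_K(V)$ is a matrix Baer ring. The content of the theorem is that (1) can be had together with (2) and (3).
\end{remark}

\section{Baer rings and the Leavitt algebras}\label{Leavitt-sec}

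For $1\leq m<n$, the \emph{Leavitt algebra} $L(m,n)$ is the $K$-algebra generated by the entries of an $m\times n$ matrix $X$ and an $n\times m$ matrix $Y$, subject to $XY=1$ and $YX=1$. Leavitt proved that it has module type $(m,n)$ \cite{Lea}. We will use the following result of Cohn.

\begin{proposition}[\cite{Coh1}; see also {\cite[\S6]{Berg1}} and {\cite[\S2.11]{Coh2}}]\label{Cohn-prop}
If $2\leq m<n$, then $L(m,n)$ is an $(m-1)$-fir.
\end{proposition}

Our two main theorems now combine to show which of Leavitt's module types survive the Baer condition.

\begin{theorem}\label{type-thm}
Let $1\leq m<n$. There is a matrix Baer ring of module type $(m,n)$ if and only if $n=m+1$. Furthermore, for every field $K$ and every $m\geq2$ there is a matrix Baer $K$-algebra $D$ of module type $(m,m+1)$ that is a domain, and for which $M_r(D)$ is finite precisely when $r<m$.
\end{theorem}

\begin{proof}
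Let $D$ be a matrix Baer ring with $D^m\cong D^n$. By Lemma~\ref{Baer-criterion}, $D^n$ is a Baer module. Each of its direct summands $D^m$ and $D^{m+1}$ is isomorphic to a direct summand of the other. Theorem~\ref{SB} gives $D^m\cong D^{m+1}$. Thus only the types $(m,m+1)$ can occur.

The type $(1,2)$ is realized by $\End_K(V)$ with $V$ of infinite dimension. Let $m\geq2$, and let $D$ be obtained by applying Theorem~\ref{embedding} to $L(m,m+1)$ with $N=0$. Then $D$ is a matrix Baer algebra. By Proposition~\ref{Cohn-prop} it is an $(m-1)$-fir, and in particular a domain. The matrices $X$ and $Y$ give $D^m\cong D^{m+1}$. Hence $D^r\cong D^r\oplus D$ for $r\geq m$, and $M_r(D)$ is not finite for these $r$. For $r<m$, Corollary~\ref{fir-finite} shows that $M_r(D)$ is finite and that $D^r\not\cong D^s$ for all $s>r$.
\end{proof}

\begin{corollary}\label{sum-cor}
Over every field there is a prime Baer algebra $R$ containing orthogonal equivalent idempotents $e$ and $f$ such that $e$ and $f$ are finite and abelian, while $e+f=1$ is not finite. In fact $R\cong R\oplus R$ as right $R$-modules, and for every $n\geq2$ the identity of $R$ is a sum of $n$ orthogonal equivalent abelian idempotents.
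\end{corollary}

\begin{proof}
Take $D$ as in Theorem~\ref{type-thm} with $m=2$, and put $R:=M_2(D)$. This is a Baer ring, and it is prime because $D$ is a domain. The two diagonal matrix units are orthogonal and equivalent, and their corners are isomorphic to $D$. From $D^2\cong D^3$ we get $D^2\cong D^n$, and hence $R\cong M_n(D)$, for all $n\geq2$. Finally, $D^2\cong D^2\oplus D^2$ gives $R\cong R\oplus R$.
\end{proof}

In an infinite von Neumann factor the identity can be halved: there is a projection $e$ with $e\sim1\sim1-e$. This also fails for prime Baer rings.

\begin{example}\label{halving-ex}
Let $D_0$ be the $K$-algebra generated by the entries of two $2\times2$ matrices $X$ and $Y$, subject only to $XY=1$. Then $D_0$ is a domain and $YX\neq1$ \cite{She, Coh1}. Sending $X$ and $Y$ to the identity matrix defines a one-dimensional $D_0$-module $N$. Theorem~\ref{embedding} embeds $D_0$ in a matrix Baer domain $D$ that has a homomorphism onto $K$. Then $R:=M_2(D)$ is a prime Baer ring that is not finite, and $R$ maps onto $M_2(K)$. Comparing ranks in $M_2(K)$, we see that $R$ has invariant basis number and contains no idempotent $e$ with $e\sim1\sim1-e$.
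\end{example}

\begin{remark}
In Theorem~\ref{SB} it is not enough to require idempotent generators for the annihilators of finite sets. The algebra $L(1,3)$ is hereditary \cite[\S6]{Berg1}, so its matrix rings meet this weaker requirement. Its free modules of ranks $1$ and $2$ are not isomorphic, although each is isomorphic to a direct summand of the other.
\end{remark}

\begin{remark}
Our construction takes no account of involutions. We make no claim about sums of finite projections in Baer $*$-rings.
\end{remark}

\end{document}
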